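# Removing Interference with Coded Caches: The Memory–Feedback Tradeoff of Multi-Antenna Coded Caching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the $L$-antenna fading broadcast channel with $K$ users, each caching a fraction $\gamma$ of a library, where $C$ users report their channels in each slot. With $t=K\gamma$, the optimal Degrees-of-Freedom (DoF) under uncoded placement and one-shot linear delivery is known to be $t+\min(L,C)$. We remove both restrictions and find a different law,
$$\min\{K,\ Lt,\ t+(1-1/L)C\}.$$
A new scheme, in which users cache polynomial parities of the files, achieves the integer part of this value. In particular, with full feedback and $\gamma\ge 1/L$, any number of users can be served as if there were no interference, which is exactly optimal. A converse for all linear schemes, with coding across files and slots, shows that the law is tight to within an additive $L+1$ for large libraries, and asymptotically exact for many users. For arbitrary codes and many users, we prove that interference can be removed if and only if $\gamma+(1-1/L)C/K\ge1$, that the law is otherwise within a factor $8/3$ of optimal, and that uncoded placement is strictly suboptimal under full feedback. The results also hold for separate transmitters that store disjoint parts of the library.

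## I. Introduction

Coded caching was introduced by Maddah-Ali and Niesen [1] for a link shared by $K$ users, each storing a fraction $\gamma$ of a library of $N$ files. With cumulative cache size $t=K\gamma$, their scheme has normalized delivery time $\mathcal T=(K-t)/(t+1)$. Its DoF, the number of users effectively served at a time, is $\mathcal D=(K-t)/\mathcal T=t+1$. The largest possible value is $\mathcal D=K$, at which every user is served as fast as if it were alone.

### A. Multi-antenna cache-aided channels

With $L$ transmit antennas, zero-forcing raises the DoF to $t+L$ [2], [3]. Lampiris, Bazco-Nogueras and Elia [4] asked how much channel state information at the transmitter (CSIT) this requires. With feedback from $C\ge1$ users, they obtained the optimal DoF
$$t+\min(L,C),\tag{1}$$
capped at $K$, under two assumptions: placement is uncoded, and delivery is one-shot linear. This remains the usual benchmark (see, e.g., [5]). It says that antennas and caches combine additively, that feedback from more than $L$ users is useless, and that removing all interference takes $K(1-\gamma)$ antennas.

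We ask what the tradeoff between memory, antennas and feedback is without these assumptions.

### B. The memory cost of cancelling a signal

**Example 1.** Suppose that $L$ symbols $\mathbf w\in\mathbb C^L$ are sent, one per antenna. An unintended user with channel $\mathbf h$ hears only $\mathbf h^T\mathbf w$. To cancel this term from an uncoded cache, it must store all $L$ symbols. Storing $\mathbf h^T\mathbf w$ would cost $L$ times less, but $\mathbf h$ is unknown at placement and changes in every slot.

Our scheme obtains this factor $L$ with a placement that does not depend on the channels.

### C. State of art

Interference alignment is already known to exceed (1) under full CSIT. For integer $t$, Hachem, Niesen and Diggavi [6] achieve
$$\frac{KL(t+1)}{K+(L-1)(t+1)},\tag{2}$$
and prove that this is within a factor $13.5$ of optimal. Xu, Tao and Liu [7] add zero-forcing, obtain a factor $12$ for $L<K$, and achieve $\mathcal D=K$ when $t+L\ge K$. Both works use uncoded placement. For $L=K$ and imperfect CSIT, constant-factor characterizations appear in [8], [9].

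On the shared link, the scheme of [1] is optimal under uncoded placement when $N\ge K$ [10], [11], and within a factor of about $2$ in general [12]. The known gains from coded placement, such as [13], concern small libraries.

### D. Summary of contributions

1. We give a scheme with DoF $\lfloor\min\{K,Lt,t+(1-1/L)C\}\rfloor$. For $K=C=100$, $L=10$ and $\gamma=0.1$, it achieves the optimal DoF $100$, where (1) gives $20$ and (2) gives $55.3$.
2. We prove a converse for all linear schemes that matches this law asymptotically.
3. For arbitrary codes and many users, we determine exactly when interference can be removed, and bound the gap elsewhere by $8/3$.
4. We show that this performance needs no content sharing between transmitters.

The scheme uses the polynomial signal spaces of Cadambe and Jafar [14], and the alignment of $L$ streams into one dimension at unintended receivers [15], [6]. The split of the served users into those that report and those that do not comes from [4]. The new step is to put the aligned signal itself in the cache, as a formal polynomial.

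The linear converse uses the Harder–Narasimhan filtration, also known as the principal partition (see [16] for its use in coding theory), and Rado's theorem [17]. The general converse uses statistically equivalent virtual receivers, as is common under partial CSIT [18], and the device of combining many demands from [1], [12].

### E. Notation

We write $[k]=\{1,\dots,k\}$. For subspaces, $\dim(\mathcal U\mid\mathcal V)=\dim(\mathcal U+\mathcal V)-\dim\mathcal V$. Logarithms are binary.

## II. System Model

The transmitter has $L$ antennas and a library $W=(W^{(1)},\dots,W^{(N)})$ of $N\ge K$ independent files, each of $B$ uniform bits. Before demands and channels are known, user $k$ stores a function $Z_k$ of the library of at most $\gamma NB$ bits, where $0<\gamma<1$. The users then make any demand $\mathbf d\in[N]^K$, repetitions included. In slot $s\in[T]$, user $k$ receives
$$y_k(s)=\mathbf h_k(s)^T\mathbf x(s)+\nu_k(s),\qquad \|\mathbf x(s)\|^2\le P.$$
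All channel entries and noises are i.i.d. $\mathcal{CN}(0,1)$, and each user knows its own channel.

**Definition 1 (Feedback cost).** A scheme has feedback cost $C\in\{0,\dots,K\}$ if, for each demand, it fixes sets $\lambda_s$ of $C$ users whose vectors $\mathbf h_k(s)$ are reported to the transmitter and forwarded to the users. The signal $\mathbf x(s)$ is a function of the library, the demand, the reports up to slot $s$, and common randomness.

The optimal delivery time $\mathcal T^\star$ is the limit inferior, as $P\to\infty$, of the smallest $T\log P/B$ attainable with $B\to\infty$ and vanishing error probability for every demand. Some file has entropy at least $(1-\gamma)B$ given $Z_k$. Hence $\mathcal T^\star\ge1-\gamma$, and $\mathcal D^\star=(K-t)/\mathcal T^\star\le K$.

**Definition 2 (Linear scheme).** Each file consists of $F$ complex symbols, so the library is a vector $\mathbf u\in\mathbb C^{NF}$. Each user stores at most $\gamma NF$ linear forms in $\mathbf u$. The transmitter sends $\mathbf x(s)=\mathbf V(s)\mathbf u$, where $\mathbf V(s)$ depends on the demand, the reports and the common randomness. Almost surely, each requested file must be determined by the user's cache and noiseless outputs.

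We let $\mathcal T_{\rm lin}$ be the infimum of $T/F$ over linear schemes, and set $\mathcal D_{\rm lin}=(K-t)/\mathcal T_{\rm lin}$. Appendix B shows that $\mathcal D^\star\ge\mathcal D_{\rm lin}$.

*Structure of the paper.* Section III states the results. Sections IV and V give the scheme for one and for several transmitters. Sections VI and VII prove the converses.

## III. Main Results and an Example

Define
$$\psi(x)=\min\Big\{K,\ Lx,\ x+\Big(1-\frac1L\Big)C\Big\},\qquad
\Delta=\begin{cases}(1-1/L)\,C,& C\ge L,\\ C,& C<L.\end{cases}$$

**Theorem 1.** For all parameters,
$$\mathcal D^\star\ge\mathcal D_{\rm lin}\ge\lfloor\psi(t)\rfloor .$$
In particular, $\mathcal T^\star=1-\gamma$ whenever $t+(1-1/L)C\ge K$. With $C=K$, this holds for every $K$ as soon as $\gamma\ge1/L$.

*Proof.* The scheme is in Section IV. Since $C\le K$, the stated condition implies $Lt\ge K$, and so $\psi(t)=K$. ∎

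**Theorem 2.** For all parameters, with $t'=t+K/N$,
$$\mathcal T_{\rm lin}\ge\frac{K-t'}{\min\{L(t'+1),\ t'+1+\Delta\}}.$$

*Proof.* See Section VI. ∎

By the *many-user limit* we mean $K\to\infty$ with $L$ and $\gamma$ fixed, $N\ge K$ arbitrary, and $C/K\to c$. Let
$$\delta=\min\{1,\ L\gamma,\ \gamma+(1-1/L)c\}.$$
The two theorems and the bound $\mathcal D_{\rm lin}\le K$ give the following.

**Corollary 1.** In the many-user limit, $\mathcal D_{\rm lin}/K\to\delta$. For fixed $K$ and $C\ge L$,
$$\lfloor\psi(t)\rfloor\le\mathcal D_{\rm lin}\le\psi(t+1)+o(1)\qquad\text{as }N\to\infty .$$

**Theorem 3.** In the many-user limit, the following hold with no linearity assumption.

(a) $\mathcal D^\star/K\to1$ if and only if $\gamma+(1-1/L)c\ge1$. If $\xi=1-\gamma-(1-1/L)c$ is positive, then
$$\liminf\mathcal T^\star\ge1-\gamma+\frac{\xi^2}{4L}.$$

(b) $\limsup\mathcal D^\star/K\le2\min\{L\gamma,\gamma+c\}$. Consequently $\limsup\mathcal D^\star/K\le\frac83\delta$, and the factor is $2$ when $c=1$.

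(c) With uncoded placement and any delivery, the DoF satisfies
$$\limsup\frac{\mathcal D}{K}\le\frac{L\gamma}{L\gamma+(1-\gamma)^L}.$$
For $L\ge2$ this is strictly less than $\min\{1,L\gamma\}$, which coded placement achieves at $c=1$.

*Proof.* Sufficiency in (a) follows from Theorem 1. The rest is proved in Section VII. ∎

**Theorem 4.** Replace the transmitter by $K_T$ transmitters with $L_T$ antennas each. Let each receive the reports and store a fraction $\gamma_T\ge1/K_T$ of the library. Then Theorems 1–3 hold with $L=K_TL_T$, whatever the value of $\gamma_T$.

*Proof.* See Section V. ∎

**Remark 1.** In (1), feedback stops helping at $C=L$. In the new law, each further report is worth $1-1/L$ DoF, until $C$ reaches $Lt$ or the DoF reaches $K$. At $C=L$ the two agree, since the upper bound of Corollary 1 is then $\min\{K,t+L\}$.

**Remark 2.** In the multi-transmitter result of [4], the effective number of antennas is $\gamma_TK_TL_T$. In Theorem 4 it is the total number $K_TL_T$.

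### Intuition and an example of the scheme

A user does not know its future channel, so it treats that channel as a formal variable.

**Example 2.** Let $L=2$ and $C=K$. Give user $j$ two variables $\mathbf z_j=(z_{j,1},z_{j,2})$. Write file $n$ as the coefficients of two polynomials $A_n,B_n$ of degree at most $m$ in all $2K$ variables. User $j$ stores the polynomial
$$z_{j,1}A_n+z_{j,2}B_n\qquad\text{for every }n.$$
This is one polynomial of degree at most $m+1$ in place of two of degree at most $m$. The cached fraction therefore tends to $1/2$ as $m\to\infty$.

To serve user $k$, the transmitter evaluates $(A_{d_k},B_{d_k})$ at $\mathbf z_j=\mathbf h_j(s)$ for $j\ne k$, and at a fresh random $\mathbf z_k$. It sends the sum of the $K$ resulting vectors.

What user $j\ne k$ hears from the $k$-th vector is a value of a polynomial in its cache, so it cancels all interference. Its own vector was evaluated at a point independent of its channel, so that vector gives it a new equation in every slot. All $K$ users are served at once with two antennas.

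## IV. Description of the Scheme

Let $D=\lfloor\psi(t)\rfloor$, which we may assume is at least $1$. Set $p=\min(C,D)$ and $q=D-p$. Then
$$p\le C,\qquad p+q\le K,\qquad q+p/L\le t.\tag{3}$$
The last inequality follows from $D\le Lt$ if $p=D$, and from $D\le t+(1-1/L)C$ if $p=C$. Each slot will serve $p$ reporting users and $q$ further users.

### A. Placement phase

Give each user $j$ a vector $\mathbf z_j$ of $L$ variables, and let $\mathbf z=(\mathbf z_1,\dots,\mathbf z_K)$. The polynomials in $\mathbf z$ of total degree at most $m$ form a space of dimension $r_m=\binom{m+KL}{KL}$.

A *packet* is a vector $\mathbf w(\mathbf z)$ of $L$ such polynomials, whose $Lr_m$ coefficients are file symbols. Its *$j$-th parity* is the polynomial $\mathbf z_j^T\mathbf w(\mathbf z)$. The linear map from a packet to its parity has a rank $e_m$ that does not depend on $j$ and satisfies $r_m\le e_m\le r_{m+1}$. Since $r_{m+1}/r_m\to1$, we have $e_m/(Lr_m)\to1/L$.

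Split each file into equal subfiles indexed by the pairs $(\sigma,\tau)$ of disjoint user sets with $|\sigma|=p$ and $|\tau|=q$. Each subfile consists of a number of packets divisible enough for the splits below. For every packet of subfile $(\sigma,\tau)$:

- each user in $\tau$ stores the packet;
- each user $j\in\sigma$ stores its $j$-th parity, using $e_m$ symbols.

All users store the same amount, and the cumulative cache size is
$$t_m=q+\frac{p\,e_m}{Lr_m}\ \longrightarrow\ q+\frac pL .$$

### B. Delivery phase

A *group* is a pair $(\lambda,\pi)$ of disjoint user sets with $|\lambda|=p$ and $|\pi|=q$. The groups are served one after another, using only the reports of the users in $\lambda$.

*Assigning packets to groups.* Consider subfile $(\sigma,\tau)$ of the file requested by a user $k\notin\tau$. It *fits* the group $(\lambda,\pi)$ if
$$k\in\lambda\cup\pi,\qquad\pi\setminus\{k\}\subseteq\tau,\qquad\lambda\setminus\{k\}\subseteq\sigma\cup\tau.\tag{4}$$

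If $p\ge1$, it fits a group with $k\in\lambda$: take $\pi=\tau$, and let $\lambda$ consist of $k$ and $p-1$ users of $\sigma\setminus\{k\}$. If $q\ge1$, it fits a group with $k\in\pi$: pick $j\in\tau$, take $\pi=(\tau\setminus\{j\})\cup\{k\}$, and choose $\lambda$ inside $(\sigma\cup\{j\})\setminus\{k\}$.

Spread a fraction $p/D$ of the subfile's packets evenly over all fitting groups of the first kind. Spread the remaining fraction $q/D$ evenly over those of the second kind.

*Transmission.* Fix a group, and let $\mathbf w_{k,1},\mathbf w_{k,2},\dots$ be the packets assigned to it for user $k$. In each slot, draw independent standard complex Gaussian vectors $\mathbf g_j(s)$ and scalars $c_{k,i}(s)$ from the common randomness. Define the point $\mathbf z^{(k)}(s)$ by
$$\mathbf z^{(k)}_j(s)=\begin{cases}\mathbf h_j(s),& j\in\lambda\setminus\{k\},\\ \mathbf g_j(s),&\text{otherwise},\end{cases}$$
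and send
$$\mathbf x(s)=\sum_{k\in\lambda\cup\pi}\sum_i c_{k,i}(s)\,\mathbf w_{k,i}\big(\mathbf z^{(k)}(s)\big).\tag{5}$$
This signal is linear in the file symbols.

*Decoding at the users.* Let $j\ne k$ be two served users, and consider a packet $\mathbf w_{k,i}$ of subfile $(\sigma,\tau)$. By (4), either $j\in\tau$ or $j\in\lambda\cap\sigma$. In the first case, user $j$ knows the packet. In the second,
$$\mathbf h_j(s)^T\mathbf w_{k,i}\big(\mathbf z^{(k)}(s)\big)=\big(\mathbf z_j^T\mathbf w_{k,i}\big)\big(\mathbf z^{(k)}(s)\big),$$
which is the value of a cached parity at a known point. So all interference is cancelled, and user $k$ is left with the noiseless output
$$\sum_i c_{k,i}(s)\,\mathbf h_k(s)^T\mathbf w_{k,i}\big(\mathbf z^{(k)}(s)\big).\tag{6}$$

Let $U$ be the dimension of the space of tuples $(\mathbf w_{k,i})_i$ on which the cached symbols of user $k$ vanish. We call $U$ the user's *load* in this group, and claim that $U$ slots suffice.

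For a nonzero tuple, $\sum_i c_i\mathbf h^T\mathbf w_{k,i}(\mathbf z)$ is a nonzero polynomial in $((c_i)_i,\mathbf h,\mathbf z)$. The point $\mathbf z^{(k)}(s)$ does not involve $\mathbf h_k(s)$. So (6) evaluates this polynomial at a point that has a density and is independent of the earlier slots, and the value is almost surely nonzero.

Apply this to any nonzero tuple that satisfies the homogeneous equations collected so far. It follows that each slot reduces the dimension of the solution space by one. After $U$ slots, the packets are determined.

### C. Evaluating the scheme's performance

The loads sum to $(K-t_m)F$ over all users and groups. A fraction $p/D$ of this total falls on users in the sets $\lambda$, and $q/D$ on users in the sets $\pi$. The assignment is invariant under permutations of the users. Hence, if there are $\Gamma$ groups, every served user of every group has the same load, $(K-t_m)F/(D\Gamma)$. This gives
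$$\frac TF=\frac{K-t_m}{D}.$$

It remains to match the cache size, using (3).

- If $q+p/L<t$, take $m$ with $t_m\le t$. Let all users store the same fraction $f$ of every file, where $fK+(1-f)t_m=t$, and run the scheme on the rest. The time is $(1-f)(K-t_m)/D=(K-t)/D$.
- If $q+p/L=t$, run the scheme on a fraction $t/t_m\to1$ of every file. Send the uncached remainder to one user at a time, which takes vanishing time.

Approximating the fractions by rationals gives $\mathcal T_{\rm lin}\le(K-t)/D$. This proves Theorem 1. ∎

## V. Extension to the Multi-Transmitter Environment

In (5), antenna $\ell$ uses only the $\ell$-th polynomial of each packet. So let each transmitter store the polynomials of its own $L_T$ antennas, together with a $1/K_T$ share of any remainder from Section IV-C. These are disjoint, uncoded parts of the library, each of relative size $1/K_T$. The scheme then runs unchanged with $L=K_TL_T$.

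Conversely, one transmitter with all $L$ antennas and the whole library can imitate any distributed scheme. So the converses apply as well, which proves Theorem 4. ∎

## VI. Converse for Linear Schemes

The converse of [4] classifies packets by their order, which on the receiver side is the number of users that cache them. Coded caches have no such packets. We first define a substitute for the order, then bound what the slots can deliver at each order, and finally average over the demands.

### A. Preliminary definitions

Let $\mathcal G$ be the $NF$-dimensional space of linear forms on the library, and let $\mathcal A=(\mathcal A_1,\dots,\mathcal A_K)$ be a family of subspaces of $\mathcal G$. Put
$$\phi(\mathcal U)=\sum_k\dim(\mathcal A_k\cap\mathcal U).$$

**Definition 3 (Covered subspace).** For real $\mu\ge0$, a subspace $\mathcal U$ is *$\mu$-covered* by $\mathcal A$ if
$$\phi(\mathcal U)-\phi(\mathcal U')\ge\mu\dim(\mathcal U/\mathcal U')\qquad\text{for all subspaces }\mathcal U'\subseteq\mathcal U .$$

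User $k$ contributes to the left side the dimension of the image of $\mathcal A_k\cap\mathcal U$ in $\mathcal U/\mathcal U'$.

**Lemma 1.** There is a $\mu$-covered subspace $G_\mu(\mathcal A)$ that contains all the others. It has the following properties.

1. It is nonincreasing in $\mu$ and nondecreasing in each $\mathcal A_k$. Also $G_0=\mathcal G$, and $G_\mu=0$ for $\mu>K$.
2. If $\mathcal A$ and $\mathcal A'$ differ in only one member, then $G_{\mu+1}(\mathcal A)\subseteq G_\mu(\mathcal A')$.
3. For every $\theta\ge0$,
$$\sum_k\dim(\mathcal A_k+G_\theta)=\int_0^K\dim G_{\min(\mu,\theta)}\,d\mu .\tag{7}$$
In particular, $\sum_k\dim\mathcal A_k=\int_0^K\dim G_\mu\,d\mu$.

For uncoded caches, $G_\mu$ is spanned by the symbols known to at least $\mu$ users. The next lemma is a form of Rado's theorem [17].

**Lemma 2.** Let $\mathcal Q$ and $\mathcal X_s$, $s\in\beta$, be finitely many fixed subspaces, and write $\mathcal X_\alpha=\sum_{s\in\alpha}\mathcal X_s$. For any vectors $f_s\in\mathcal X_s$,
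$$\dim(\operatorname{span}\{f_s\}\mid\mathcal Q)\le\min_{\alpha\subseteq\beta}\big\{|\beta\setminus\alpha|+\dim(\mathcal X_\alpha\mid\mathcal Q)\big\}.$$
Equality holds almost surely if the $f_s$ are independent and each has a density on $\mathcal X_s$.

Both lemmas are proved in Appendix A.

Now fix a linear scheme. Let $\mathcal W_n\subseteq\mathcal G$ be spanned by the symbols of file $n$, and $\mathcal Z_k$ by the cached forms of user $k$. For a demand $\mathbf d$, set
$$\mathcal A_k=\mathcal Z_k+\mathcal W_{d_k},\qquad G_\mu=G_\mu(\mathcal A),\qquad a(\theta)=\sum_k\dim(\mathcal W_{d_k}\mid\mathcal Z_k+G_\theta).$$
The quantity $a(\theta)$ measures the missing data of order less than $\theta$.

### B. Bounding what the slots can deliver

**Lemma 3.** For every demand there is a nondecreasing function $\rho:[0,\infty)\to[0,T]$ such that
$$a(\theta)\le(\theta+\Delta)\rho(\theta)-\int_0^\theta\rho(\mu)\,d\mu\qquad\text{for all }\theta\ge0.\tag{8}$$

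*Proof.* Add a virtual user $0$ with an independent channel that is never reported. Condition on the reports and the common randomness, which fixes the precoders. Let $\mathcal X_s$ be the row space of $\mathbf V(s)$. Let $\mathcal Y_k(\alpha)$ be the span of the forms $\mathbf h_k(s)^T\mathbf V(s)\in\mathcal X_s$ for $s\in\alpha$, and let $\mathcal Y_k=\mathcal Y_k([T])$.

We will apply Lemma 2 only to unreported channels, with $\mathcal Q$ taken from a finite list that does not depend on them. So we may fix a realization in which all these applications hold with equality, every user decodes, and any $L$ reports of one slot are linearly independent. Define
$$\rho(\mu)=\dim(\mathcal Y_0\mid G_\mu),$$
and fix $\theta$.

*Step 1: separating signal from interference.* By Lemma 2, $\dim(\mathcal Y_k\mid G_\theta)\le\rho(\theta)$ for every $k$. Decodability gives $\mathcal A_k\subseteq\mathcal Z_k+\mathcal Y_k$, so
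$$\dim(\mathcal W_{d_k}\mid\mathcal Z_k+G_\theta)=\dim(\mathcal Y_k\mid\mathcal Z_k+G_\theta)-\dim(\mathcal Y_k\mid\mathcal A_k+G_\theta)\le\rho(\theta)-\dim(\mathcal Y_k\mid\mathcal A_k+G_\theta).\tag{9}$$

Choose a set $\beta$ of $\rho(\theta)$ slots with $\mathcal Y_0(\beta)+G_\theta=\mathcal Y_0+G_\theta$. For $\mu\le\theta$ we have $G_\mu\supseteq G_\theta$, and hence $\dim(\mathcal Y_0(\beta)\mid G_\mu)=\rho(\mu)$. It follows that
$$\dim(\mathcal X_\alpha\mid G_\mu)\ge\rho(\mu)-\rho(\theta)+|\alpha|\qquad(\alpha\subseteq\beta,\ \mu\le\theta).\tag{10}$$

*Step 2: the unreported slots.* Let $\beta_k\subseteq\beta$ be the slots in which user $k$ reports. Apply Lemma 2 to its other slots in $\beta$, with $\mathcal Q=\mathcal A_k+G_\theta+\mathcal Y_k(\beta_k)$. This gives a set $\alpha_k\subseteq\beta\setminus\beta_k$ such that, with $\mathcal E_k=\mathcal Y_k(\beta_k)+\mathcal X_{\alpha_k}$,
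$$\dim(\mathcal Y_k\mid\mathcal A_k+G_\theta)\ge|\beta|-|\beta_k|-|\alpha_k|+\dim(\mathcal E_k\mid\mathcal A_k+G_\theta).$$
Since $\sum_k|\beta_k|=C\rho(\theta)$, summing (9) yields
$$a(\theta)\le C\rho(\theta)+\sum_k|\alpha_k|-\sum_k\dim(\mathcal E_k\mid\mathcal A_k+G_\theta).\tag{11}$$

*Step 3: covering each slot.* Let $\mathcal A'_k=\mathcal A_k+G_\theta+\mathcal E_k$. For $s\in\beta$, put
$$\kappa_s=|\{k:s\in\alpha_k\}|+C-\Delta\ \in[0,K].$$
We claim that $\mathcal X_s$ is $\kappa_s$-covered by $\mathcal A'$.

Consider a quotient of $\mathcal X_s$ of dimension $\ell\in[L]$. Every user with $s\in\alpha_k$ contributes $\ell$. This proves the claim if $C<L$, since then $C-\Delta=0$.

If $C\ge L$, we also count the reporting users. The map $\mathbf h\mapsto\mathbf h^T\mathbf V(s)$ onto the quotient has a kernel of dimension $L-\ell$, which contains at most $L-\ell$ of the reports. So the reporting users contribute at least
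$$C-L+\ell\ \ge\ \ell C/L\ =\ \ell(C-\Delta).$$
This proves the claim.

*Step 4: counting dimensions.* The family $\mathcal A'$ also $K$-covers $G_\theta$ and $\mu$-covers $G_\mu$. Thus, for $0\le\mu\le K$,
$$G_\mu(\mathcal A')\supseteq G_{\min(\mu,\theta)}+\mathcal X_{\{s\in\beta:\ \kappa_s\ge\mu\}}.$$
Integrate the dimensions over $\mu$. Using part 3 of Lemma 1 for both families, and then (10), we get
$$\sum_k\dim(\mathcal E_k\mid\mathcal A_k+G_\theta)\ge\sum_{s\in\beta}\kappa_s-\int_0^\theta\big(\rho(\theta)-\rho(\mu)\big)\,d\mu .$$
For $\theta>K$, this uses that $\rho$ is constant beyond $K$. Finally, $\sum_s\kappa_s=\sum_k|\alpha_k|+(C-\Delta)\rho(\theta)$. Substituting in (11) gives (8). ∎

### C. Averaging over the demands

Let $\mathbf d$ be uniform on $[N]^K$.

**Lemma 4.** For every $\theta\ge0$,
$$\mathbb E\,a(\theta+1)\ge\frac1N\,\mathbb E\sum_k\big(NF-\dim(\mathcal A_k+G_\theta)\big).$$

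*Proof.* Let $G^{(k)}_\theta$ be defined like $G_\theta$, but with $\mathcal A_k$ replaced by $\mathcal Z_k$. It does not depend on $d_k$, and Lemma 1 gives $G_{\theta+1}\subseteq G^{(k)}_\theta\subseteq G_\theta$. Averaging over $d_k$ alone,
$$\mathbb E_{d_k}\dim(\mathcal W_{d_k}\mid\mathcal Z_k+G_{\theta+1})\ge\frac1N\sum_n\dim(\mathcal W_n\mid\mathcal Z_k+G^{(k)}_\theta)\ge\frac{NF-\dim(\mathcal Z_k+G^{(k)}_\theta)}{N}.$$
Now use $\mathcal Z_k+G^{(k)}_\theta\subseteq\mathcal A_k+G_\theta$, take expectations, and sum over $k$. ∎

### D. Lower bound on the number of slots

Let $\Theta\in[0,K]$ be a random variable such that $\Pr(\Theta>\mu)=\mathbb E\dim G_\mu/(NF)$ for almost every $\mu\ge0$. Since $\dim\mathcal A_k\le(\gamma N+1)F$, Lemma 1 gives $\mathbb E\,\Theta\le t'$. By (7), Lemma 4 becomes
$$\mathbb E\,a(\theta+1)\ge F\,\mathbb E\big[(K-\Theta)\mathbf 1\{\Theta\le\theta\}\big]\qquad\text{for almost every }\theta\ge0.\tag{12}$$

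Divide (8) by $(\theta+\Delta)^2$. The right side becomes the derivative of $(\theta+\Delta)^{-1}\int_0^\theta\rho$, a function with values in $[0,T]$. Integrate over $[1,\infty)$, average over the demands, and apply (12):
$$T\ge\int_0^\infty\frac{\mathbb E\,a(\theta+1)}{(\theta+1+\Delta)^2}\,d\theta\ge F\,\mathbb E\frac{K-\Theta}{\Theta+1+\Delta}\ge F\,\frac{K-t'}{t'+1+\Delta}.\tag{13}$$
The last step is Jensen's inequality for a convex decreasing function.

For the other term of Theorem 2, fix for each demand a realization of the precoders under which all users decode. Send the $L$ entries of every $\mathbf x(s)$ one at a time from a single antenna. This is a linear scheme with one antenna, $C=\Delta=0$ and $LT$ slots. By (13), $LT\ge F(K-t')/(t'+1)$. This proves Theorem 2. ∎

## VII. Converse for Arbitrary Codes

### A. Preliminary facts

Consider codes whose delivery time tends to $\mathcal T$. We divide all information quantities by $B$, and condition them on all channels and common randomness. The signs $\lesssim$ and $\gtrsim$ ignore terms that vanish as $B\to\infty$ and then $P\to\infty$, which includes any term of $O(T)$ bits.

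An *output* is an observation of one slot by a real user, or by a virtual user with independent channel and noise. We use four facts.

- **(F1)** One output carries at most $\log P+O(1)$ bits about $W$.
- **(F2)** For a set $O$ of outputs, $I(W;O\mid\cdot)$ does not increase when we condition on more outputs or on functions of $W$. This holds because the outputs are independent given $W$.
- **(F3)** Given $L$ outputs of a slot, another output of that slot carries $O(1)$ bits about $W$. Indeed, it differs from a linear combination of them, with coefficient vector $\mathbf b$, by noise of variance $1+\|\mathbf b\|^2$, and $\mathbb E\log(1+\|\mathbf b\|^2)<\infty$.
- **(F4)** A user still decodes if its unreported outputs are replaced by those of a virtual user. The replacement does not change the joint law of the library and the user's observations.

### B. The interference-free threshold

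Let $\eta=\mathcal T-(1-\gamma)$. We prove that for every $r\in[K]$,
$$(r-1)L\eta\ge1-\gamma-\frac{\Delta+r}{K}-\frac1r-\frac1N.\tag{14}$$
Taking $r=\lceil2/\xi\rceil$ and passing to the many-user limit then gives Theorem 3(a).

For each user $k$, choose a file $n_k$ with $H(W^{(n_k)}\mid Z_k)\ge1-\gamma$. Put $A_k=(Z_k,W^{(n_k)})$, so that $H(A_k)\le\gamma N+1$.

For each pair $(j,n)$, consider an independent *run* of the delivery phase on the same library, in which user $j$ requests file $n$ and every other user $k$ requests $n_k$. In each slot, record the $C$ reported outputs and the outputs of $L$ virtual users. The *view* of user $k$ consists of its own output in the slots where it reports, and all $L$ virtual outputs elsewhere.

*A user nearly knows its view.* In a run with $j\ne k$, the view of user $k$ is the union of $L$ sequences $Y$ of $T$ outputs. By (F4), each of them lets it decode $W^{(n_k)}$. By (F1) and Fano's inequality,
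$$I(W;Y\mid A_k)=I(W;Y\mid Z_k)-I(W^{(n_k)};Y\mid Z_k)\lesssim\eta .$$
By (F2), its view of this run therefore carries $\lesssim L\eta$ about $W$, given $A_k$.

*The views cover the record.* Let $\Omega$ be the record of any collection of runs, and let $O_k$ be the view of user $k$ in it. We claim that
$$\sum_k I(W;O_k)\gtrsim(K-\Delta)\,I(W;\Omega).\tag{15}$$
Order all the slots, and put $\iota_s=I(W;\Omega(s)\mid\Omega(<s))$. By (F2),
$$I(W;O_k)\ge\sum_sI(W;O_k(s)\mid\Omega(<s)).$$
By (F3), each non-reporting user contributes $\iota_s$ in slot $s$, up to $O(1)$ bits. If $C\ge L$, then by (F2) and (F3) any $L$ reporting users together contribute at least $\iota_s$, with the same error. So all $C$ of them contribute at least $(C/L)\iota_s$. This proves (15).

*Choosing the users.* Select distinct users $j_1,\dots,j_r$ in turn, and let $\Omega_i$ be the record of the $N$ runs $(j_i,n)$. Given the earlier choices, let $j_i$ be the unused user whose view of $\Omega_{<i}$ carries the most information about $W$.

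Since $\sum_iI(W;\Omega_i\mid\Omega_{<i})\le N$, some $i$ has $I(W;\Omega_i\mid\Omega_{<i})\le N/r$. Fix this $i$. Write $j=j_i$ and $J=I(W;\Omega_{<i})\le N$, and let $O$ be the view of user $j$ in $\Omega_{<i}$. Then
$$I(W;O)\gtrsim\Big(1-\frac{\Delta+r}K\Big)J,\qquad I(W;O\mid A_j)\lesssim(r-1)NL\eta,\qquad H(W\mid A_j,\Omega_{<i})\lesssim\frac Nr .$$
The first bound follows from (15), as each used user contributes at most $J$. The second holds because user $j$ requests $n_j$ in all runs of $\Omega_{<i}$. The third follows from (F2), because $Z_j$ and $\Omega_i$ let user $j$ decode the whole library.

Combining the three bounds,
$$\begin{aligned}\gamma N+1\ge H(A_j)&=I(W;O)+H(A_j\mid O)-I(W;O\mid A_j)\\&\ge I(W;O)+H(A_j\mid\Omega_{<i})-I(W;O\mid A_j)\\&\gtrsim\Big(1-\frac{\Delta+r}K\Big)J+\Big(N-J-\frac Nr\Big)-(r-1)NL\eta .\end{aligned}$$
Using $J\le N$ and dividing by $N$ gives (14). ∎

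### C. The gap below the threshold

Number the users in a uniformly random order, and independently give them uniformly random distinct demands. Let $V_k=(Z_i,W^{(d_i)})_{i\le k}$. If a set $O$ of outputs lets user $k$ decode, then (F2) and Fano's inequality give the standard step [11], [12]
$$I(W;O\mid V_{k-1})\gtrsim H(W^{(d_k)}\mid V_{k-1},Z_k)+I(W;O\mid V_k).\tag{16}$$

Let $O$ consist of the outputs of one virtual user and the reported outputs of users $1,\dots,u$. By (F4), all $u$ users decode from $O$. On average $O$ contains $(1+uC/K)T$ outputs. By (F1) and (F3), it also carries $\lesssim L\mathcal T$ about $W$.

The $N-k+1$ files not requested by the first $k-1$ users have joint entropy at least $N-k+1-k\gamma N$ given $(V_{k-1},Z_k)$. Averaging (16) therefore gives
$$\min\{L,\ 1+uC/K\}\,\mathcal T\ge\sum_{k=1}^u\Big(1-\frac{k\gamma N}{N-k+1}\Big).$$

Take $u=\lfloor1/\gamma\rfloor$ and $f=1/\gamma-u$. In the many-user limit, the right side tends to
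$$u-\frac{\gamma u(u+1)}2=\frac{1-\gamma}{2\gamma}+\frac{\gamma f(1-f)}2\ge\frac{1-\gamma}{2\gamma}.$$
Hence $\limsup\mathcal D^\star/K\le2\min\{L\gamma,\gamma+c\}$. The factor $8/3$ follows from $\mathcal D^\star\le K$ and
$$\gamma+\Big(1-\frac1L\Big)c=\Big(1-\frac1L\Big)(\gamma+c)+\frac{L\gamma}{L^2}\ge\frac34\min\{L\gamma,\gamma+c\}.$$
For $c=1$ we have $\delta=\min\{1,L\gamma\}$, so the factor is $2$. This proves Theorem 3(b). ∎

### D. Uncoded placement

Keep the random order and demands, and let $Y_k$ be the real outputs of user $k$. By (F1), Fano's inequality and (F2),
$$L\mathcal T\gtrsim\sum_{k\le L}I(W;Y_k\mid Z_k)\gtrsim\sum_{k\le L}H(W^{(d_k)}\mid Z_k)+I(W;Y_1,\dots,Y_L\mid V_L).$$
By (F3), we may replace $Y_1,\dots,Y_L$ by $Y_1,\dots,Y_K$ in the last term, and then apply (16) for $k>L$.

With uncoded placement, the entropy in (16) is the fraction of $W^{(d_k)}$ stored by none of the first $k$ users. A bit stored by $v$ users avoids $k$ random users with probability
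$$\binom{K-v}{k}\Big/\binom Kk\ \ge\ \big(1-(v+k)/K\big)_+^k .$$
The mean of $v$ over the library is at most $t$, so Jensen's inequality gives
$$\mathcal T\ge1-\gamma+\frac1L\sum_{k=L+1}^K\Big(1-\gamma-\frac kK\Big)_+^k\ \longrightarrow\ (1-\gamma)\Big(1+\frac{(1-\gamma)^L}{L\gamma}\Big).$$
This is the bound of Theorem 3(c). The strict comparison holds because $(1-\gamma)^L>\max\{0,1-L\gamma\}$ for $L\ge2$. ∎

## VIII. Conclusion

A user that reports its channel can cancel a signal with $1/L$ of the memory that uncoded placement needs. This leads to the law $\min\{K,Lt,t+(1-1/L)C\}$, which is asymptotically optimal among all linear schemes. For many users, it also gives the exact condition under which any code can remove interference.

Two gaps remain: the factor of at most $8/3$ for nonlinear codes below that threshold, and the additive constants for finite $K$. Like other asymptotic alignment schemes, ours needs time-varying channels and very large files, and we make no claim about its performance at moderate SNR.

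## Appendix A: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Since $\mathcal A_k\cap(\mathcal U+\mathcal V)\supseteq(\mathcal A_k\cap\mathcal U)+(\mathcal A_k\cap\mathcal V)$, we have
$$\phi(\mathcal U+\mathcal V)+\phi(\mathcal U\cap\mathcal V)\ge\phi(\mathcal U)+\phi(\mathcal V).$$
Let $v(\mu)=\max_{\mathcal U}\{\phi(\mathcal U)-\mu\dim\mathcal U\}$, and let $G_\mu$ be a maximizer of largest dimension. Being a maximizer, it is $\mu$-covered. If $\mathcal U$ is $\mu$-covered, then
$$\phi(G_\mu+\mathcal U)-\phi(G_\mu)\ge\phi(\mathcal U)-\phi(\mathcal U\cap G_\mu)\ge\mu\dim(\mathcal U\mid G_\mu).$$
So $G_\mu+\mathcal U$ is also a maximizer, which forces $\mathcal U\subseteq G_\mu$.

In Definition 3, the contribution of user $k$ is nondecreasing in $\mathcal A_k$ and lies between $0$ and $\dim(\mathcal U/\mathcal U')$. This gives parts 1 and 2.

The function $v$ is a maximum of finitely many affine functions. Its derivative is $-\dim G_\mu$ wherever it exists, and $v(K)=0$. Thus $v(\theta)=\int_\theta^K\dim G_\mu\,d\mu$ for $\theta\le K$. Also $v(0)=\sum_k\dim\mathcal A_k$, which gives (7) for $\theta>K$. For $\theta\le K$,
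$$\sum_k\dim(\mathcal A_k+G_\theta)=v(0)+K\dim G_\theta-\phi(G_\theta)=v(0)-v(\theta)+(K-\theta)\dim G_\theta,$$
which is again (7). ∎

*Proof of Lemma 2.* The inequality is immediate. For equality, work modulo $\mathcal Q$. By independence and the density assumption, the following holds almost surely for every $s$ and every $\alpha'\not\ni s$: if $f_s$ lies in the span of $\{f_i:i\in\alpha'\}$, then so does all of $\mathcal X_s$.

Let $\alpha$ be the set of indices that occur in some linear relation among the $f_s$. Each $f_s$ with $s\in\alpha$ lies in the span of the other vectors indexed by $\alpha$. So the vectors indexed by $\alpha$ span $\mathcal X_\alpha$. The remaining vectors occur in no relation, and each adds one dimension. This $\alpha$ gives equality. ∎

## Appendix B: From Linear Schemes to Codes

Fix a linear scheme and a small $\epsilon>0$. Choose $M$ such that, for every demand, the precoders, the linear decoders and the noise vectors all have norm at most $M$ with probability at least $1-\epsilon$.

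Draw the file symbols from the points of the grid $M'\mathbb Z[i]$ of modulus at most $\sqrt{P/(NF)}/M$. Each symbol carries $\log P-O(1)$ bits. Store each cached form rounded to $\mathbb Z[i]$, which takes $\log P+O(1)$ bits. The transmitter stays silent in any slot whose precoder has norm above $M$, so the power constraint holds. For a large constant $M'$, linear decoding followed by rounding is exact on the event above, whatever the symbols are.

Repeat this independently many times. Before placement, protect each of the $F$ symbol positions of a file, across the repetitions, by its own outer code of relative distance $4\epsilon$. By the Gilbert–Varshamov bound, such codes exist with rate $1-4\epsilon-O(1/\log P)$. By the law of large numbers, the error probability vanishes. In Section V, each outer code involves only one transmitter.

The caches now exceed their budget by a factor $1+O(\epsilon)+O(1/\log P)$. To correct this, leave a corresponding fraction of each file uncached and send it to one user at a time. Letting $P\to\infty$ and then $\epsilon\to0$ gives $\mathcal T^\star\le\mathcal T_{\rm lin}$. ∎
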